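\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Higher-order Markov random fields in the uniqueness regime\\ have exactly the power of local algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the $\Delta$-regular tree, the hardcore model leaves the uniqueness regime at density $1/\Delta$, whereas local algorithms (factors of i.i.d.) find independent sets of density about $(\log\Delta)/\Delta$. Goldberg asked which local statistics and densities higher-order Markov random fields can attain in the uniqueness regime, and whether such fields can encode factors of i.i.d. We answer these questions. Every factor of i.i.d.\ is a limit, in Ornstein's $\bar d$ metric, of finite-range fields which have a unique Gibbs measure, and whose Glauber dynamics mixes in $O(n\log n)$ steps, on every graph of maximum degree $\Delta$. The fields use no hidden spins and no additional hard constraints. The uniqueness regime and the factors of i.i.d.\ have the same weak closure, and the neighborhood laws attained exactly in the uniqueness regime are precisely the interior points of the set of limiting laws of local algorithms. For large $\Delta$, potentials of radius $8$ attain density $(\log\Delta-7)/\Delta$ in the uniqueness regime, which is asymptotically optimal among all radii. In contrast, under the FKG Inequality no radius improves on $1/\Delta$.
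\end{abstract}

\section{Introduction}

There are two standard ways to say that a random structure on a sparse graph is determined locally. In statistical physics, one specifies a Hamiltonian and asks that distant boundary conditions have no effect. In combinatorics and distributed computing, one asks that each node be able to compute its own state from independent random labels nearby. For familiar models the first requirement is much more restrictive than the second. This paper shows that the difference disappears once the Hamiltonian may contain interactions of higher order.

\subsection{Finite-range Gibbs measures and the uniqueness regime}

Fix $\Delta\ge3$, and let $T$ be the infinite $\Delta$-regular tree with root $o$. We write $B_r(v)$ and $S_r(v)$ for the ball and sphere of radius $r$ about $v$, and $|B_r|,|S_r|$ for their sizes in $T$. The \emph{branches} at $v$ are the components of $T\setminus\{v\}$. Invariance and equivariance always refer to the full automorphism group of $T$.

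Let $A=\{0,1,\dots,q\}$, $q\ge1$, be a set of spins with a symmetric compatibility relation, in which $0$ is compatible with every spin. A configuration on a graph is \emph{admissible} if adjacent spins are compatible. Let $\Omega$ be the set of admissible configurations on $T$. A node is \emph{included} if its spin is non-zero, and \emph{excluded} otherwise. Independent sets are the case where $q=1$ and $1$ is incompatible with itself. Unconstrained spins are another special case.

A \emph{potential of radius $R\ge1$} is a real-valued function $\Phi_v(\sigma)$ of the isomorphism type of the rooted ball $B_R(v)$ with its spins. Its Hamiltonian is the formal sum $H=\sum_v\Phi_v$. A \emph{Gibbs measure} is a law on admissible configurations whose conditional law on any finite set, given the other spins, is proportional to $e^{-H}$ on the admissible completions. Such a law is a higher-order Markov random field (M.r.f.). It has \emph{full support}: every admissible pattern on a finite set has positive probability. We use the following standard facts (cf.\ \cite{Georgii}).

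\begin{enumerate}
\item[(G1)] Suppose that a measurable bijection between events $E$ and $E'$ changes finitely many spins of each configuration, and lowers $H$ by a constant $\kappa$. Then $\mu(E)=e^{-\kappa}\mu(E')$ for every Gibbs measure $\mu$.
\item[(G2)] Gibbs measures exist. If potentials of a fixed radius converge, every weak limit of their Gibbs measures is a Gibbs measure for the limit. If the Gibbs measure on $T$ is unique, the conditional laws on large balls converge to it, uniformly in the boundary condition.
\end{enumerate}

A potential is in the \emph{uniqueness regime} if it has exactly one Gibbs measure on $T$. Let $\cU$ be the set of measures that arise in this way, over all finite radii. These measures are invariant. The \emph{density} of an invariant measure is the probability that $o$ is included.

\subsection{The hardcore model and higher-order M.r.f.}

The hardcore model gives an independent set $I$ weight $\lambda^{|I|}$. It is in the uniqueness regime iff $\lambda\le(\Delta-1)^{\Delta-1}(\Delta-2)^{-\Delta}$, and its density at this threshold is $1/\Delta$ \cite{Kelly}. The same threshold separates tractable from intractable approximate counting on graphs of maximum degree $\Delta$ \cite{Weitz,SlySun}.

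Goldberg \cite{Goldberg} studied potentials of radius $1$ on independent sets, which he called second-order M.r.f. Under a log-convexity assumption he proved the FKG Inequality and characterized uniqueness. He also posed the following questions, which we paraphrase from his introduction and conclusion.

\begin{question}\label{q1}
Which laws can the number of included neighbors of an excluded node have in the uniqueness regime? More generally, which occupancy probabilities are attainable?
\end{question}
\begin{question}\label{q2}
Does the uniqueness regime contain fields that are denser than the critical hardcore model?
\end{question}
\begin{question}\label{q3}
How well can fields in the uniqueness regime approximate laws with long-range independence, such as factors of i.i.d.?
\end{question}

\subsection{Factors of i.i.d.}

Let $U=(U_v)_{v\in T}$ be independent uniform labels in $[0,1]$. A \emph{factor of i.i.d.} is the law of $F(U)$, where $F$ is a measurable equivariant map into $\Omega$. We ignore null sets of labels. These laws are the limiting form of constant-time local algorithms \cite{Lyons}. Let $\cF$ be the set of all of them, and $\overline\cF$ its weak closure. For invariant laws $\mu$ and $\nu$, let $\bar d(\mu,\nu)$ be the infimum of $\pr(\sigma_o\ne\tau_o)$ over invariant couplings of $\sigma\sim\mu$ and $\tau\sim\nu$. Convergence in $\bar d$ implies weak convergence.

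For independent sets, let $\alpha^*_\Delta$ be the supremum of the densities in $\cF$. Then
\begin{equation}\label{RV}
\alpha^*_\Delta=(1+o(1))\frac{\log\Delta}{\Delta}\qquad(\Delta\to\infty).
\end{equation}
The lower bound is attained by greedy algorithms \cite{LW}. The upper bound is due to Rahman and Vir\'ag \cite{RV}, following Gamarnik and Sudan \cite{GS}. Cs\'oka and Harangi \cite{CH} recently showed that $\alpha^*_\Delta$ is smaller than the independence ratio of random $\Delta$-regular graphs for every $\Delta\ge18$.

Earlier work relating $\cU$ and $\cF$ starts from a Gibbs measure and represents it as a factor of i.i.d. See \cite{BS99,Spinka} for lattices and \cite{BSz,Lyons} for trees. Such representations can persist far beyond uniqueness. For example, the free Ising model is unique only for $\tanh\beta\le(\Delta-1)^{-1}$, but is a factor of i.i.d.\ for $\tanh\beta\le(\Delta-1)^{-1/2}$ (\cite{OAI}, following \cite{NSZ}). Similarly, the hardcore model can be sampled on \emph{random} regular graphs at densities of order $(\log\Delta)/\Delta$ \cite{CCCYZ,GSZ}, although it is then far outside the uniqueness regime. Question~\ref{q3} goes in the opposite direction, and we know of no earlier answer to it. On $\mathbb Z^d$, Chandgotia and Thorat \cite{CT} study a related approximation problem, with finitely dependent processes in place of Markov fields.

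\subsection{Our contribution}

We prove that every factor of i.i.d.\ is a $\bar d$-limit of fields in the uniqueness regime, which answers Question~\ref{q3} for these processes. We then identify the exactly attainable local laws (Question~\ref{q1}). We also show that the optimal density is $\alpha^*_\Delta$, and that a radius independent of $\Delta$ attains it asymptotically (Question~\ref{q2}).

The difficulty is that a local algorithm discards its random labels, and summing over the labels destroys the Markov property. We store the randomness in the output itself, as a very sparse set of markers, and let each node extract its label from distant markers. The algorithm can then be run reversibly, so that it carries a low-activity hardcore model to another finite-range Gibbs measure.

Several ingredients have classical sources. Marker automorphisms come from symbolic dynamics \cite{Hedlund,BLR}, and making a computation reversible by retaining its input goes back to Bennett \cite{Bennett}. It is well known that reversible cellular automata preserve the Gibbs property (cf.\ \cite{KT}). Parities were used to create independent bits on a tree by Ornstein and Weiss \cite{OW}; see also \cite{AW,Lyons}. The inclusion $\cU\subseteq\overline\cF$ is an adaptation of Holley's free energy argument \cite{Holley}, which Shriver \cite{Shriver} developed for nearest-neighbor interactions on trees. The bounded-radius construction uses a variant of the algorithm of \cite{LW} and the cluster-swapping argument of van den Berg \cite{vdB}.

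\subsection{Outline of paper}

Section~\ref{main} states the results. Section~\ref{sim} constructs the reversible simulation, and Section~\ref{conv} proves the converse inclusion. Section~\ref{exact} passes from approximate to exact local laws. Section~\ref{eight} constructs the potential of radius $8$, and Section~\ref{fkg} treats the FKG Inequality. Section~\ref{conc} lists open problems.

\section{Main Results}\label{main}

\subsection{Encoding local algorithms}

Theorems~\ref{t1}--\ref{t3} hold for every spin set and compatibility relation as above. By Glauber dynamics we mean the chain that resamples one uniformly chosen spin from its conditional law.

\begin{theorem}[Encoding factors of i.i.d.]\label{t1}
For every $\nu\in\cF$ and $\epsilon>0$, there is a potential of finite radius with the following properties.
\begin{enumerate}[(i)]
\item It has a unique Gibbs measure on every countable graph of maximum degree at most $\Delta$.
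\item Its Gibbs measure $\mu$ on $T$ satisfies $\bar d(\mu,\nu)\le\epsilon$.
\item On every graph with $n\ge2$ nodes and maximum degree at most $\Delta$, its Glauber dynamics has mixing time at most $Cn\log n$, where $C$ does not depend on the graph.
\end{enumerate}
\end{theorem}

By (G2), the local statistics of this potential on any $\Delta$-regular graph of large girth are close to those of $\nu$. Thus, for each $\alpha<\alpha^*_\Delta$, one local Hamiltonian mixes in $O(n\log n)$ steps on all graphs of maximum degree $\Delta$, and samples independent sets of expected density above $\alpha$ on all $\Delta$-regular graphs of large girth. This includes bipartite expanders.

\begin{theorem}[Closure of the uniqueness regime]\label{t2}
The weak closure of $\cU$ is $\overline\cF$.
\end{theorem}

\subsection{Exactly attainable laws}

Fix $r\ge0$. A \emph{pattern} is an admissible configuration whose set of included nodes, its \emph{support}, is non-empty and lies in some ball of radius $r$. Let $P_1,\dots,P_d$ represent the patterns up to automorphism, each with support in $B_r(o)$. Write $|P_j|$ for the size of the support. A pattern \emph{occurs} in $\sigma$ if $\sigma$ agrees with it on its support. For invariant $\nu$, let
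\[
x(\nu)=\big(\nu(P_j\text{ occurs})\big)_{j\le d}\in\mathbb R^d,\qquad \cK_r=x(\overline\cF).
\]
By inclusion--exclusion, $x(\nu)$ and the law of the spins on $B_r(o)$ determine each other.

\begin{theorem}[Attainable neighborhood laws]\label{t3}
For $p\in\mathbb R^d$, the following are equivalent.
\begin{enumerate}[(i)]
\item $p=x(\mu)$ for some $\mu\in\cU$.
\item $p=x(\nu)$ for some $\nu\in\overline\cF$ with full support.
\item $p$ lies in the interior of $\cK_r$.
\end{enumerate}
\end{theorem}

For independent sets, $\cK_0=[0,\alpha^*_\Delta]$, since included nodes may be deleted independently. Moreover, the law $\hat p$ of the number of included neighbors of an excluded node parametrizes the law on $B_1(o)$ homeomorphically, because the density $\alpha$ satisfies $\Delta\alpha=(1-\alpha)\sum_kk\hat p_k$. The cases $r=0,1$ therefore give the following.

\begin{corollary}
The densities of independent sets attained in the uniqueness regime form exactly the open interval $(0,\alpha^*_\Delta)$. The attainable laws $\hat p$ form the interior, in the hyperplane $\sum_k\hat p_k=1$, of the set of such laws arising from $\overline\cF$.
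\end{corollary}

As another example, take the free Ising model with $\tanh\beta\le(\Delta-1)^{-1/2}$. By \cite{OAI} and Theorem~\ref{t3}, its law on any given ball is exactly that of some field in the uniqueness regime.

\subsection{Bounded radius, and the FKG Inequality}

The last two results concern independent sets. The radius in Theorem~\ref{t1} depends on $\nu$ and $\epsilon$. For the density problem, an absolute constant suffices.

\begin{theorem}[Radius $8$ is asymptotically optimal]\label{t4}
For all sufficiently large $\Delta$, there is a potential of radius $8$ in the uniqueness regime whose Gibbs measure has density at least $(\log\Delta-7)/\Delta$.
\end{theorem}

By Theorem~\ref{t2} and \eqref{RV}, no radius improves on this by more than a factor $1+o(1)$.

Order configurations by comparing spins in the usual way at even distance from $o$, and in the reverse way at odd distance. As in \cite{Goldberg}, a potential \emph{satisfies the FKG Inequality} if each of its conditional laws $\pi$ on a ball $B_n(o)$, with admissible boundary condition, obeys $\pi(\sigma\wedge\tau)\pi(\sigma\vee\tau)\ge\pi(\sigma)\pi(\tau)$.

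\begin{theorem}[No gain under the FKG Inequality]\label{t5}
If a potential of any radius satisfies the FKG Inequality and is in the uniqueness regime, then its Gibbs measure has density at most $1/\Delta$.
\end{theorem}

The critical hardcore model shows that this bound is sharp.

\section{Reversible simulation, and proof of Theorem~\ref{t1}}\label{sim}

We begin by showing how to extract independent labels from a sparse set of random bits.

\begin{lemma}\label{parity}
Let $C_1,\dots,C_t\subseteq T$ be disjoint, let $(b_w)$ be independent fair bits on their union, and let $N\ge1$. For arbitrary constants $\kappa_{v,i}$, put
\[
\xi_v(i)=\kappa_{v,i}+\sum_{w\in C_i\cap S_N(v)}b_w\pmod2 .
\]
Call $v$ \emph{good} if every set $C_i\cap S_N(v)$ meets at least two branches at $v$. Then the vectors $\xi_v$ at good nodes are independent and uniform on $\{0,1\}^t$.
\end{lemma}

\begin{proof}
Different indices $i$ use different bits, so fix $i$. It suffices to show that $\sum_{v\in E}\xi_v(i)$ is a fair bit for every finite non-empty set $E$ of good nodes. Choose $v\in E$ farthest from $o$. The rest of $E$ lies in one branch at $v$. Choose $w\in C_i\cap S_N(v)$ in a different branch. Then $w$ is at distance more than $N$ from every other node of $E$, so $b_w$ appears exactly once in the sum.
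\end{proof}

We prove a version of the approximation with $d$ continuous parameters. Theorem~\ref{t1} uses only $d=0$, and the parameters are needed for Theorem~\ref{t3}. The algorithm now also reads a vector of \emph{switches} $a_v\in\{0,1\}^d$ at each node.

\begin{proposition}\label{prop}
Let $F(U,a)\in\Omega$ be measurable and equivariant, and suppose that $F(U,a)_o$ depends on $a$ only through a fixed finite ball. For every $\epsilon>0$, there is a weakly continuous family $\mu_h\in\cU$, $h\in[0,1]^d$, with the following property. For each $h$ there is an invariant triple $(\sigma,U,a)$ in which $\sigma\sim\mu_h$, the labels $U$ are i.i.d.\ uniform, and
\[
\pr\big(\sigma_o\ne F(U,a)_o\big)\le\epsilon,\qquad
\pr\big(a_o(j)\ne h_j\big)\le\epsilon\ \text{ whenever }h_j\in\{0,1\}.
\]
\end{proposition}

We do not assert that $U$ and $a$ are independent.

\begin{proof}
Assume $\epsilon<1$, and put $\delta=\epsilon/(2\Delta+6)$.

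\smallskip\noindent\emph{Step 1: a finite rule.}
For each $a$, consider the most likely value of $F(U,a)_o$ given the first $t_0$ binary digits of the labels in $B_r(o)$, with ties broken by the order on $A$. This defines an equivariant rule. Only finitely many switch patterns matter. Hence, by martingale convergence, for large $r$ and $t_0$ the rule is correct at $o$ for all $a$ simultaneously with probability at least $1-\delta$.

Choose $t_1$ with $2^{-t_1}\le\delta$, put $t=t_0+t_1$, and let $\xi_v$ be the first $t$ digits of $U_v$. Call $v$ \emph{silent} if the last $t_1$ digits of $\xi_v$ vanish, and change the output to $0$ at silent nodes. The resulting rule $Y(\xi,a)$ has radius $r$ and satisfies
\begin{equation}\label{e1}
\pr\big(Y(\xi,a)_o\ne F(U,a)_o\text{ for some }a\big)\le2\delta .
\end{equation}

For an integer $L\ge1$, put $L'=L+t+d$, and call the spheres $S_{L+i}(w)$ with $1\le i\le t+d$ \emph{marker spheres}. Choose $L$ so large that
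\begin{equation}\label{e2}
\pr(\text{some marker sphere through $o$ has no silent node})
\le(t+d)|B_{L'}|(1-2^{-t_1})^{|S_L|}\le\delta .
\end{equation}

Let $\chi_v$ be the number of nodes in $S_s(v)$ whose first digit is $1$. Say that $v$ is \emph{colored}, with color $\chi_v$, if $\chi_u\ne\chi_v$ for every other $u\in B_{2L'}(v)$. For $u\ne v$, the set $S_s(v)\setminus S_s(u)$ has at least $(\Delta-1)^s$ nodes, so $\pr(\chi_u=\chi_v)\to0$ as $s\to\infty$. Choose $s$ so that
\begin{equation}\label{e3}
\pr(o\text{ is not colored})\le\delta .
\end{equation}

\smallskip\noindent\emph{Step 2: the initial field.}
For $\eta\in\Omega$ and $i\le t+d$, let $M_i(\eta)$ be the set of $w$ for which every node of $S_{L+i}(w)$ is included. Write $M=(M_i)_i$. Choose $\lambda>0$ with $q\lambda|B_{2L'}|\le\delta$. For a constant $\beta\ge0$ to be fixed later, consider the potential
\[
\Phi^h_v(\eta)=-\log\lambda\cdot\mathbf 1\{\eta_v\ne0\}+\beta\sum_{j=1}^dh_j\mathbf 1\{v\in M_{t+j}(\eta)\}.
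\]
Including a node multiplies the weight by at most $\lambda$. Thus, whatever the other spins are, a node is included with conditional probability at most $q\lambda$. Its conditional law depends only on spins within distance $2L'$, and each of these has influence at most $q\lambda$ in total variation. The influences sum to less than $1$, so Dobrushin's theorem \cite[Chapter 8]{Georgii} gives a unique Gibbs measure $\pi_h$. By (G2), it is continuous in $h$. Also
\begin{equation}\label{e4}
\pi_h\big(\eta\not\equiv0\text{ on }B_{2L'}(o)\big)\le\delta .
\end{equation}
For an integer $N$ to be fixed later, define digits and switches from the markers:
\begin{equation}\label{hash}
\xi_v(i)=|M_i\cap S_N(v)|\bmod2\quad(i\le t),\qquad
a_v(j)=\mathbf 1\{M_{t+j}\cap S_N(v)=\emptyset\}\quad(j\le d).
\end{equation}
Through \eqref{hash}, the outputs $Y_v$ and the colors become local functions of $M(\eta)$.

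\smallskip\noindent\emph{Step 3: a reversible map.}
Let $\eta^v$ be obtained from $\eta$ by applying to the spin at $v$ the permutation of $A$ that exchanges $0$ and $Y_v$. Call $v$ \emph{free} if $\eta^v$ is admissible and $M(\eta^v)=M(\eta)$. Let $\Psi_k$ make this change simultaneously at all free colored nodes of color $k$.

We claim that $\Psi_k$ is an involution of $\Omega$. Nodes of color $k$ are more than $2L'$ apart, so an edge or a marker sphere contains at most one of them. Hence $\Psi_k$ preserves admissibility and $M$, and therefore also $Y$ and the colors. Given $Y_v$, whether $v$ is free depends only on the spins in $B_{2L'}(v)$, and the answer is the same for $\eta$ and $\eta^v$. A second application of $\Psi_k$ thus acts at the same nodes and undoes the first.

Let $\Psi=\Psi_{|S_s|}\circ\dots\circ\Psi_0$. It is an equivariant bijection of $\Omega$, and both $\Psi$ and $\Psi^{-1}$ are local maps of some finite radius $R_0$. Put $\mu_h=\Psi_*\pi_h$.

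The measure $\mu_h$ is the unique Gibbs measure of the finite-radius potential $\Phi^h_v\circ\Psi^{-1}$. Indeed, let $\eta$ be Gibbs for $\Phi^h$, let $\sigma=\Psi\eta$, and let $\Lambda'$ be the $R_0$-neighborhood of a finite set $\Lambda$. The spins of $\sigma$ off $\Lambda$ determine those of $\eta$ off $\Lambda'$. Given the latter, $\eta$ ranges over a finite set with Gibbs weights. Conditioning further on $\sigma$ off $\Lambda$ restricts these weights to the preimages of the admissible completions on $\Lambda$. So $\sigma$ is Gibbs for the new potential. The same argument applies to $\Psi^{-1}$, so the two potentials have equally many Gibbs measures.

\smallskip\noindent\emph{Step 4: the extracted digits.}
Sample $\eta\sim\pi_h$. Independently, give every node an auxiliary uniform label and a uniform \emph{class} in $\{1,\dots,t+d\}$. Let $W$ be the set of nodes whose auxiliary label is the largest within distance $8L'$. A node $w\in W$ of class $i$ is \emph{off} if $\eta\equiv0$ on $B_{3L'}(w)$. It is \emph{on} if $\eta=1$ on $S_{L+i}(w)$ and $\eta=0$ on the rest of that ball. In either case we call $w$ \emph{live}.

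Turning $w$ from off to on adds $w$ to $M_i$ and changes nothing else in $M$. To see this, note that a marker sphere meeting $S_{L+i}(w)$ lies in $B_{3L'}(w)$, so it can be fully included only if it is contained in $S_{L+i}(w)$. But a sphere of positive radius with a different center contains points at different distances from $w$. Thus, when $i\le t$ or $h_{i-t}=0$, turning $w$ on multiplies the weight by exactly $\lambda_i=\lambda^{|S_{L+i}|}\le1$, whatever the other spins are.

Declare a live node of class $i\le t$ to be a \emph{coin} if it is on, and independently with probability $\lambda_i$ if it is off. Condition on $W$, the classes, the set of coins, and $\eta$ outside the spheres of the coins. By the last paragraph, the states of the coins are then independent fair bits. Lemma~\ref{parity} applies, with $C_i$ the coins of class $i$. Let the first $t$ digits of $U_v$ be $\xi_v$ at good nodes, and fill in all other digits of all labels with fresh fair bits. Then $U$ is i.i.d.\ uniform, and $(\eta,U)$ is invariant.

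Suppose $i\le t$ or $h_{i-t}=0$. Given $\eta$ and the auxiliary labels and classes outside $B_{8L'}(w)$, the probability that $w$ is in $W$, has class $i$, and is on is at least
\[
\frac{\lambda_i(1-q\lambda)^{|B_{3L'}|}}{(t+d)|B_{8L'}|}.
\]
This bound does not depend on $h$, $\beta$ or $N$. As $N\to\infty$, the part of $S_N(o)$ in each branch contains arbitrarily many nodes more than $16L'$ apart. So, with probability tending to $1$, each branch contains such a node $w\in S_N(o)$. We can therefore fix $N$, uniformly in $h$ and $\beta$, so that
\begin{equation}\label{e5}
\pr\big(\text{some node of }B_{2L'+s+r}(o)\text{ is not good}\big)\le\delta,
\end{equation}
and so that $\pr(a_o(j)=1)\le\delta$ whenever $h_j=0$.

If $h_j=1$, conditioning on all spins except one on the relevant sphere gives $\pr(w\in M_{t+j})\le q\lambda e^{-\beta}$. Now fix $\beta$ with $|S_N|e^{-\beta}\le\delta$. Then $\pr(a_o(j)=0)\le\delta$ whenever $h_j=1$.

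\smallskip\noindent\emph{Step 5: the output.}
Let $\sigma=\Psi\eta$. Discard the events in \eqref{e4} and \eqref{e5}. Also discard, for the labels $U$, the events in \eqref{e2} and \eqref{e3}, and the event in \eqref{e1} at each node of $B_1(o)$. The total discarded probability is at most $(2\Delta+6)\delta=\epsilon$.

On the remaining event, $o$ is colored and $Y=F(U,a)$ on $B_1(o)$. While the maps $\Psi_k$ are applied, every $u\in B_{2L'}(o)$ has spin $0$ or $Y_u$. When the color of $o$ is reached, $o$ has spin $0$, and $Y_o$ is compatible with the spins of its neighbors. Every marker sphere through $o$ has a silent node, which is excluded both before and after the change at $o$. Hence $o$ is free, and $\sigma_o=Y_o=F(U,a)_o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Apply Proposition~\ref{prop} with $d=0$ to a map $F$ generating $\nu$. This gives (ii). On another graph $G$ of maximum degree at most $\Delta$, use the same definitions, with $Y_v=0$ if $B_r(v)$ is not isomorphic to the ball in $T$. Dobrushin's condition in Step 2 and the arguments of Step 3 hold on $G$, which gives (i).

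For (iii), let $G$ have $n$ nodes, let $\pi$ be the initial field on $G$, and let $\mu=\Psi_*\pi$. Constants $C$ below do not depend on $G$. Put
\[
\mathcal E_\pi(f)=\sum\pi(\eta)\big(f(\eta)-f(\eta')\big)^2,
\]
where the sum is over admissible pairs that differ at one node, and define $\mathcal E_\mu$ likewise. Each form is, up to constant factors, $n$ times the Dirichlet form of the corresponding Glauber dynamics.

Since $d=0$, the field $\pi$ is a nearest-neighbor spin system. Fix the spins on any subset of nodes. Every spin that is still allowed at a node has conditional probability bounded below. Two copies of the dynamics, updating the same node with an optimal coupling, contract expected Hamming distance by the factor $1-(1-q\lambda\Delta)/n$. On graphs of bounded degree, these two properties imply approximate tensorization of entropy,
$\Ent_\pi f\le C\sum_v\E_\pi\Ent_vf$, where $\Ent_v$ is entropy conditional on the spins off $v$ \cite{BCCPSV,CLV}. The log-Sobolev inequality for a single spin then gives $\Ent_\pi f^2\le C\mathcal E_\pi(f)$.

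If $\eta,\eta'$ differ only at $v$, then $\Psi\eta,\Psi\eta'$ differ only in $B_{R_0}(v)$. Join the latter by an admissible path, first setting the spins of this ball to $0$ one at a time and then writing their new values. These paths have bounded length, weights along each path differ by bounded factors, and each single-node move lies on boundedly many paths. By the Cauchy--Schwarz inequality, $\mathcal E_\pi(f\circ\Psi)\le C\mathcal E_\mu(f)$. Therefore
\[
\Ent_\mu f^2=\Ent_\pi(f\circ\Psi)^2\le C\mathcal E_\mu(f).
\]
The Glauber dynamics for $\mu$ thus has log-Sobolev constant at least $1/(Cn)$. It has non-negative spectrum, and $\min\mu\ge e^{-Cn}$. The standard bound \cite{DSC} gives mixing time $O(n\log n)$.
\end{proof}

\section{Decrease of relative entropy, and proof of Theorem~\ref{t2}}\label{conv}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Theorem~\ref{t1}, it remains to show that $\cU\subseteq\overline\cF$. Let $\mu$ be the unique Gibbs measure of a potential of radius $R$. Let $\gamma_v(\cdot\mid\sigma)$ be the prescribed conditional law at $v$, which depends only on the spins in $B_{2R}(v)\setminus\{v\}$. For $k\ge2R$ and invariant $\nu$, put
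\[
I_k(\nu)=\E_\nu\,\KL\big(\nu(\sigma_o\in\cdot\mid\sigma_{B_k(o)\setminus\{o\}})\ \big\|\ \gamma_o(\cdot\mid\sigma)\big).
\]
This is weakly continuous in $\nu$, and non-decreasing in $k$ by convexity.

Fix $k$ and start from the all-zero configuration. In each step, draw fresh labels, let $W$ be the set of nodes whose label is the largest within distance $k$, and resample each $v\in W$ from $\gamma_v$. On $T$, the law $\nu_j$ after $j$ steps belongs to $\cF$.

Given $J$, run the same process on a finite $\Delta$-regular graph $G$, and call its laws $\nu^G_j$. Take the girth so large that $\nu^G_j$ and $\nu_j$ agree on balls of radius $k$ for all $j\le J$. Let $\pi$ be the Gibbs measure on $G$. Its conditional law on $W$ is the product of the $\gamma_v$. By the chain rule, resampling a given set $W$ lowers $\KL(\nu^G_j\|\pi)$ by
\[
\E\,\KL\Big(\nu^G_j(\sigma_W\in\cdot\mid\sigma_{W^c})\,\Big\|\,\bigotimes_{v\in W}\gamma_v\Big)
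\ge\sum_{v\in W}\E\,\KL\big(\nu^G_j(\sigma_v\in\cdot\mid\sigma_{W^c})\,\|\,\gamma_v\big)
\ge|W|\,I_k(\nu_j).
\]
The last inequality uses $B_k(v)\setminus\{v\}\subseteq W^c$. Averaging over $W$ and using convexity gives
\[
\KL(\nu^G_{j+1}\|\pi)\le\KL(\nu^G_j\|\pi)-\frac{|G|}{|B_k|}I_k(\nu_j).
\]
The initial relative entropy is at most $C|G|$. So $\sum_{j<J}I_k(\nu_j)\le C|B_k|$ for every $J$.

It follows that some $\nu^{(k)}\in\cF$ has $I_k(\nu^{(k)})\le1/k$. Any weak limit point $\nu$ of this sequence has $I_k(\nu)=0$ for every $k$. By martingale convergence, $\nu$ has the prescribed single-node conditional laws. Admissible configurations that differ on a finite set are connected by single-node changes in that set, passing through the spin $0$. Hence $\nu$ is a Gibbs measure, and $\mu=\nu\in\overline\cF$.
\end{proof}

\section{Exact local laws, and proof of Theorem~\ref{t3}}\label{exact}

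We first describe a local operation that adjusts the coordinates of $x$ separately, after a linear change of variables. Its inputs are a configuration $\sigma$, fresh labels, and switches $a_v\in\{0,1\}^d$.

Use the labels to form the set $W$ of local maxima within distance $4r+1$, and to give each $w\in W$ an independent uniform index $j\le d$. A \emph{copy of $P_j$ at $w$} is its image under an automorphism taking $o$ to $w$. At each $w\in W$, with index $j$, do the following.
\begin{itemize}
\item If $a_w(j)=1$ and $\sigma\equiv0$ on $B_{3r+1}(w)$, insert a copy of $P_j$ at $w$, using the labels to choose among the copies.
\item If $a_w(j)=0$ and $\sigma$ equals a copy of $P_j$ at $w$ throughout $B_{3r+1}(w)$, erase that copy.
\end{itemize}
The output is admissible. Suppose the inputs are jointly invariant, and let $I_j$ and $E_j$ be the probabilities of an insertion and an erasure of $P_j$ at $o$.

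\begin{lemma}\label{linear}
There is an invertible matrix $Z$, independent of the law of the inputs, such that the operation changes $Zx$ by $(I_j-E_j)_{j\le d}$.
\end{lemma}

\begin{proof}
Let $y_i$ be the expected number of automorphic images of $P_i$ that occur and contain $o$ in their support, divided by $|P_i|$. It is a fixed positive multiple of $x_i$. An occurrence created or destroyed at $w$ meets $B_r(w)$, so it lies in $B_{3r}(w)$. It is therefore part of the inserted or erased copy. Let $n_{ij}$ count the images of $P_i$ occurring in $P_j$. By the mass transport principle, $y_i$ changes by $\sum_jn_{ij}(I_j-E_j)$. When the patterns are ordered by size, $(n_{ij})$ is triangular with unit diagonal.
\end{proof}

For an input $\sigma\sim\nu$ independent of the labels, let $c_j^+(\nu)$ be the value of $I_j$ when all switches are $1$. Let $c_j^-(\nu)$ be the value of $E_j$ when all switches are $0$. Each equals the $\nu$-probability of the required event on $B_{3r+1}(o)$, divided by $d|B_{4r+1}|$.

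\begin{proof}[Proof of Theorem~\ref{t3}]
Theorem~\ref{t2} shows that (i) implies (ii).

Assume (ii). Apply the operation to $\nu$, using independent switches with $\pr(a_v(j)=1)=s_j$. This random operation is local and preserves $\cF$, so it preserves $\overline\cF$. It changes the $j$th coordinate of $Zx$ by $s_jc_j^+(\nu)-(1-s_j)c_j^-(\nu)$. Full support makes all $c_j^\pm(\nu)$ positive. As $s$ ranges over $[0,1]^d$, these changes cover a neighborhood of $0$. This proves (iii).

Assume (iii). Then all $p_j$ are positive, and we can fix $\theta\in(0,1)$ such that $p'=(\theta^{-|P_j|}p_j)_j\in\cK_r$. Take $\nu'\in\cF$ with $x(\nu')$ close to $p'$. Let $\nu\in\cF$ be obtained from it by keeping each included node independently with probability $\theta$. Then $x(\nu)$ can be made arbitrarily close to $p$. As soon as $x_j(\nu)\ge p_j/2$ for all $j$, the deletions ensure that
\[
c_j^\pm(\nu)\ge\kappa:=\frac{(1-\theta)^{|B_{3r+1}|}\min_ip_i}{2d|B_{4r+1}|}.
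\]
Since $\kappa$ does not depend on $\nu'$, we may also require $\|Z(x(\nu)-p)\|_\infty\le\kappa/2$.

Split each label into two independent labels. Let $F(U,a)$ generate $\nu$ from the first set of labels, and then apply the operation using the second set and the switches $a$. Take the family $\mu_h$ given by Proposition~\ref{prop}, and put $g(h)=Z(x(\mu_h)-p)$. The map $g$ is continuous. By Lemma~\ref{linear},
\[
|g_j(h)-(I_j-E_j)|\le\kappa/2+C\epsilon,
\]
where $C$ is independent of $\epsilon$ and $h$. If $h_j=1$, then $I_j\ge\kappa-\epsilon$ and $E_j\le\epsilon$. If $h_j=0$, these bounds hold with $I_j$ and $E_j$ exchanged.

For small $\epsilon$, each $g_j$ is therefore negative on the face $h_j=0$ and positive on the face $h_j=1$. By the Poincar\'e--Miranda theorem, $g(h)=0$ for some $h$. Then $x(\mu_h)=p$, proving (i).
\end{proof}

\section{A potential of radius 8, and proof of Theorem~\ref{t4}}\label{eight}

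In this section configurations are independent sets and $\Delta$ is large. The algorithm that we encode has about $\log^2\Delta$ rounds. However, each of its decisions can be checked within distance $2$ once the labels are known, and the labels will be readable within distance $6$. The potential penalizes failed checks, with much larger penalties for earlier rounds. Put
\[
c=\frac1{\Delta\log\Delta},\quad m=\lfloor(\log\Delta-4)\log\Delta\rfloor,\quad
K=\lceil\Delta/2\rceil,\quad t=\lfloor\Delta^{1/4}\rfloor,\quad\rho=\Delta^{-9/2}.
\]

\subsection{The algorithm}

Set $Q_0=0$, and for $1\le j\le m$ define
\[
p_j=c(1-Q_{j-1})^{-(\Delta-1)},\qquad Q_j=Q_{j-1}+p_j(1-Q_{j-1}-c)^{\Delta-1}.
\]
By induction, $c(1-2c\Delta)\le Q_j-Q_{j-1}\le c$. Consequently
\begin{equation}\label{sump}
\sum_jp_j\le\int_0^{mc}(1-z)^{-(\Delta-1)}dz\le e^{-4}+o(1)<\frac1{50}.
\end{equation}

Fix $V\subseteq T$, and let $e_v$ be the number of neighbors of $v$ outside $V$. Give the nodes of $V$ independent pairs $(\ell_v,g_v)\in\{0,\dots,m\}\times\{0,1\}$ such that, for $j\ge1$,
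\begin{equation}\label{ideal}
\pr(\ell_v=j)=p_j(1-Q_{j-1})^{e_v},\qquad
\pr(\ell_v=j,\,g_v=1)=p_j(1-Q_{j-1}-c)^{e_v}.
\end{equation}
The remaining probability goes to $(0,0)$. We call $\ell_v$ the \emph{round} of $v$. In round $j=1,\dots,m$, a node with $\ell_v=j$ is a contender if none of its neighbors was selected earlier. A contender is selected if $g_v=1$ and none of its neighbors is a contender in the same round.

\begin{lemma}\label{greedy}
Every node of $V$ is selected with probability at least $(\log\Delta-6-o(1))/\Delta$.
\end{lemma}

\begin{proof}
For adjacent $u,v\in V$, run the algorithm only in the branch at $v$ containing $u$. We claim that $u$ is a contender in round $j$ with probability $c$, and is selected in round $j$ with probability $Q_j-Q_{j-1}$. We use induction on $j$, for all such pairs at once.

A node of round $j$ affects neither earlier selections nor which other nodes are contenders in round $j$. So, given $\ell_u=j$, these events at its $\Delta-1-e_u$ remaining neighbors in $V$ are decided independently in their own branches. The probability that $u$ is a contender in round $j$ is thus $p_j(1-Q_{j-1})^{\Delta-1}=c$. For a neighbor, being selected earlier and being a contender in round $j$ are disjoint events, with probabilities $Q_{j-1}$ and $c$. So $u$ is selected in round $j$ with probability $p_j(1-Q_{j-1}-c)^{\Delta-1}$, as claimed.

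The same calculation in the whole tree gives selection probability
\[
\sum_jp_j(1-Q_{j-1}-c)^\Delta\ge mc(1-2c\Delta)(1-mc)=\frac{\log\Delta-6-o(1)}{\Delta}.\qedhere
\]
\end{proof}

For each value of $e_v$, fix a map from $\{0,1\}^t$ to pairs $(\ell,g)$ that sends the uniform law to within $(2m+2)2^{-t}$ of \eqref{ideal} in total variation.

\subsection{The potential}

Let $\sigma$ be any independent set, and let $k_w$ be the number of included neighbors of $w$. Call $w$ \emph{heavy} if $k_w\ge K$. A heavy node is a \emph{marker} if $k_w<K+2t$ and no other heavy node is within distance $4$. Let $V$ be the set of nodes at distance at least $3$ from all heavy nodes. For $0\le i<t$, put
\[
\xi_v(i)=|\{w\in S_5(v):k_w=K+2i+1\}|\bmod2 .
\]
For $v\in V$, obtain $(\ell_v,g_v)$ from $\xi_v$ and $e_v$ by the maps just fixed. Put $(\ell_v,g_v)=(0,0)$ off $V$. These pairs depend only on the heavy nodes and their counts $k_w$, and $(\ell_v,g_v)$ is determined by the spins in $B_6(v)$.

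We now define contenders and selected nodes directly from $\sigma$. A node $v$ is a \emph{contender} if $\ell_v\ge1$ and it has no included neighbor $u$ with $1\le\ell_u<\ell_v$. It is \emph{selected} if it is a contender, $g_v=1$, no neighbor of the same round is a contender, and
\begin{equation}\label{cap}
\text{every neighbor of $v$ has at most $K-2$ neighbors of positive round.}
\end{equation}
Given all pairs $(\ell,g)$, whether $v$ is selected depends only on the spins at nodes $u\in B_2(v)$ with $1\le\ell_u<\ell_v$.

A node $v$ is a \emph{defect} in each of the following three disjoint cases.
\begin{itemize}
\item It is heavy but not a marker. Its \emph{rank} is $0$.
\item It is included, is not selected, and has no heavy neighbor. Its rank is $2\ell_v+1$.
\item It is selected but excluded. Its rank is $2\ell_v+2$.
\end{itemize}
With $b=|B_9|+1$ and a parameter $\beta>0$, define
\begin{equation}\label{pot}
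\Phi_v(\sigma)=
\begin{cases}
\beta\,b^{2m+2-s}&\text{if $v$ is a defect of rank $s$},\\
\log\big(2t\binom{\Delta}{k_v}/\rho\big)&\text{if $v$ is a marker},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
This is a potential of radius $8$. Below, constants $C$ may depend on $\Delta$ but not on $\beta$.

\begin{lemma}\label{repair}
Under any Gibbs measure for \eqref{pot}, any $n$ given nodes at pairwise distance at least $13$ are all defects with probability at most $(Ce^{-\beta})^n$.
\end{lemma}

\begin{proof}
We show that if $v$ is a defect, some admissible change in $B_4(v)$ lowers the total defect penalty by at least $\beta$. If $B_3(v)$ contains a defect of rank at most $1$, replace $v$ by that defect. Let $s$ be the rank of $v$. We make a change in $B_1(v)$.

\emph{Case $s=0$.} Exclude all neighbors of $v$. Then $v$ is no longer heavy. No count $k_w$ increases, so no new defect of rank $0$ appears.

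\emph{Case $s=2j+1$.} Exclude $v$. The heavy nodes and their counts do not change, so neither do the pairs $(\ell,g)$. The defect at $v$ disappears, and selection changes only at nodes of round greater than $j$.

\emph{Case $s=2j+2$.} Here $j\ge1$, and $B_3(v)$ has no defect of rank at most $1$. Include $v$ and exclude its neighbors. Since $v\in V$, none of the changed nodes has a heavy neighbor.

We check that no neighbor $w$ of $v$ becomes heavy. By \eqref{cap}, $w$ has at most $K-2$ neighbors of positive round. An included neighbor of $w$ of round $0$ is not a defect, so it has a heavy neighbor. Two such neighbors of $w$ would give two heavy nodes of $B_3(v)$ at distance $4$, and these would be defects of rank $0$. Thus $k_w\le K-1$ after the change, and again the pairs $(\ell,g)$ are unchanged.

Each neighbor that we removed has round at least $j$: round $0$ would make it a defect of rank $1$, and rounds $1,\dots,j-1$ are impossible because $v$ is a contender. So selection is unchanged in rounds up to $j$. A removed neighbor of round $j$ is not selected, again because $v$ is a contender, so its removal creates no defect there.

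In every case, a defect of rank $s$ disappears. Every node whose penalty increases lies in $B_9(v)$ and ends with rank greater than $s$. By the choice of $b$, the total penalty falls by at least $\beta$. The marker terms change by at most $C$. Hence, for the original node $v$, the conditional probability of a defect at $v$ given the spins off $B_4(v)$ is at most $Ce^{-\beta}$. Being a defect is determined within distance $8$, so these bounds multiply over nodes at pairwise distance at least $13$.
\end{proof}

\subsection{Uniqueness}

The \emph{code} of $\sigma$ is the following array $y$. If $v$ is heavy, $y_v$ is its set of included neighbors. If $v$ is a defect of positive rank, $y_v=*$. Otherwise $y_v$ is blank.

The code determines $\sigma$ by a rule of bounded radius. Indeed, it gives the pairs $(\ell,g)$ and the spins next to heavy nodes. Any other node is included iff it is either selected or starred, but not both. This determines the remaining spins in order of increasing round. Extend this decoding rule arbitrarily to a local rule on all arrays. An array is a code iff decoding it gives an independent set whose code is the original array. We obtain a constant $D=D(\Delta)\ge8$ with the following \emph{gluing property}:
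\begin{quote}
If an array agrees on each ball $B_D(v)$ with some code, then it is a code. The value of $\Phi_v$, and whether $v$ is a defect, can be read from the code on $B_D(v)$.
\end{quote}

Call an array a \emph{scaffold} if it has no stars, its non-blank nodes are at pairwise distance at least $5$, and each of them lists between $K$ and $K+2t-1$ of its neighbors. If $\sigma$ has no defect in a ball, its code agrees with a scaffold on that ball.

Conversely, every scaffold is the code of a configuration without defects. To see this, compute $(\ell,g)$ from the scaffold, include the listed nodes, and then include the selected nodes round by round. The result is an independent set. A non-blank node has exactly its listed neighbors included. A blank node has at most one listed neighbor, and by \eqref{cap} at most $K-2$ selected neighbors, so it is not heavy.

Call a marker \emph{clean} if there is no defect within distance $2D$ of it. By gluing, replacing finitely many clean markers by blanks gives another code, and removes just their terms from the Hamiltonian. The weights $\rho/(2t\binom\Delta k)$ of the possible symbols at a marker sum to $\rho$. Hence (G1) gives, for every Gibbs measure and finite set $E$,
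\begin{equation}\label{clean}
\pr(\text{all nodes of $E$ are clean markers})\le\rho^{|E|}.
\end{equation}

\begin{lemma}\label{unique}
For large $\Delta$ and all $\beta\ge\beta_0(\Delta)$, the potential \eqref{pot} is in the uniqueness regime.
\end{lemma}

\begin{proof}
Take independent samples $\sigma,\sigma'$ from two Gibbs measures, with codes $y,y'$. Call a node \emph{bad} if it is within distance $2D$ of a defect of either sample. Call it \emph{active} if it is bad, or heavy in either sample. Join active nodes at distance at most $4$.

We first show that all resulting clusters are finite. Fix $n$ distinct nodes. If at least $n/10$ of them are bad, then one sample has at least $n/C$ defects within distance $2D$ of these nodes, at pairwise distance at least $13$. There are at most $C^n$ choices for such a set. By Lemma~\ref{repair}, this event has probability at most $\rho^n$ when $\beta$ is large. An active node that is not bad is a clean marker in one of the samples. By \eqref{clean}, all $n$ nodes are therefore active with probability at most $\rho^n+3^n\rho^{0.9n}$.

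There are at most $(2\Delta^4)^n$ paths of $n$ distinct nodes with a given start and steps of length at most $4$. For large $\Delta$ we have $6\Delta^4\rho^{0.9}=6\Delta^{-1/20}<1$. So almost surely all clusters are finite.

Fix a finite set $E$, and exchange $y$ and $y'$ on all clusters that meet $E$. We check the gluing condition at an arbitrary node $v$. If $B_D(v)$ contains a defect of either sample, then the whole ball is bad and lies in one cluster. It is exchanged entirely or not at all. Otherwise, both codes agree with scaffolds on this ball. So do both new arrays, because a marker of $y$ and a marker of $y'$ within distance $4$ lie in the same cluster.

Thus the new arrays are codes. In both cases the sum of the two potentials at $v$ is preserved, as is the presence of a defect at $v$ in at least one sample. The active set is therefore unchanged, and the exchange is an involution. It changes finitely many spins and preserves $H(\sigma)+H(\sigma')$. By (G1), applied to the pair of samples, it preserves their joint law.

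After the exchange, the first code equals $y'$ on $E$, since inactive nodes are blank in both codes. Hence $y$ and $y'$ have the same law on $E$. As $E$ is arbitrary, the two Gibbs measures coincide.
\end{proof}

\subsection{The density}

\begin{proof}[Proof of Theorem~\ref{t4}]
Fix a large $\Delta$, and let $\mu_\infty$ be a weak limit of the Gibbs measures along a sequence $\beta\to\infty$. By Lemma~\ref{unique}, it suffices to show that $\mu_\infty$ has density at least $(\log\Delta-6-o(1))/\Delta$.

By Lemma~\ref{repair}, $\mu_\infty$ has no defects, so its code is a scaffold. By gluing, a marker can be inserted or erased at any node with no defect within distance $2D$ and no other marker within distance $4$. The resulting identities (G1) between cylinder probabilities do not involve $\beta$, so they hold under $\mu_\infty$. Thus, given all other symbols, and provided no other marker is within distance $4$, each possible set of size $k$ at $w$ has probability $\rho/(2t\binom\Delta k)$ times that of a blank.

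Write $k_w=K+2i+b_w$ at a marker, with $b_w\in\{0,1\}$, and call $i$ its class. Then:
\begin{enumerate}[(a)]
\item Given all other symbols, $w$ is a marker of a specified class with probability $\rho/(t(1+\rho))$ if no other marker is within distance $4$, and with probability $0$ otherwise.
\item Given the positions and classes of all markers, the $b_w$ are independent fair bits.
\end{enumerate}
By (b), Lemma~\ref{parity} applies with $N=5$. We next bound the probability that a node $v$ is not good.

Fix a class and a branch at $v$, and condition on all symbols outside that branch. Let $X$ count the markers of this class among the $(\Delta-1)^4$ nodes of $S_5(v)$ in the branch. The balls of radius $4$ about these nodes lie inside the branch, and $|B_4|\rho=o(1)$. So (a) gives
\[
\E X=(1+o(1))\Delta^{-3/4},\qquad \E X(X-1)\le\big((\Delta-1)^4\rho/t\big)^2=O(\Delta^{-3/2}).
\]
Hence $\pr(X\ge1)\ge\frac12\Delta^{-3/4}$. The number of branches with such a marker therefore dominates a binomial variable with parameters $\Delta$ and $\frac12\Delta^{-3/4}$. A union bound over the classes gives
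\[
\pr(v\text{ is not good})\le\exp(-\Delta^{1/4}/3).
\]
Also $\pr(o\notin V)\le|B_2|\rho=o(1/\Delta)$, and $|B_{2m}|=\exp(O(\log^3\Delta))$. So, with probability $1-o(1/\Delta)$, we have $o\in V$ and every node of $B_{2m}(o)$ is good.

Condition on marker positions and classes for which this holds. They determine $V$. Since there are no defects, $\sigma_o$ is the output of the algorithm with the extra requirement \eqref{cap}, and this output depends only on the pairs $(\ell,g)$ in $B_{2m}(o)$. By Lemma~\ref{parity}, these pairs can be coupled to independent pairs with law \eqref{ideal}, with error at most $|B_{2m}|(2m+2)2^{-t}=o(1/\Delta)$.

Under \eqref{ideal}, the bound \eqref{sump} shows that some node of $B_{2m}(o)$ has $K-1$ neighbors of positive round with probability at most $|B_{2m}|2^\Delta50^{-(K-1)}=o(1/\Delta)$. Outside this event, \eqref{cap} has no effect on the output at $o$. Lemma~\ref{greedy} now gives the required density.
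\end{proof}

\section{The FKG Inequality, and proof of Theorem~\ref{t5}}\label{fkg}

We first show that uniqueness limits the total correlation between the root and a sphere.

\begin{lemma}\label{cov}
If $\mu\in\cU$ is a law on independent sets, then
\[
\limsup_{n\to\infty}\Big|\Cov_\mu\Big(\sigma_o,\sum_{w\in S_n(o)}\sigma_w\Big)\Big|^{1/n}\le1 .
\]
\end{lemma}

\begin{proof}
Let the potential have radius $R$. For adjacent $u,v$, put $E_{uv}=B_R(u)\cap B_R(v)$. Given the spins on $E_{uv}$, the terms of the Hamiltonian on the two sides of the edge share no other spins. A \emph{message} from $u$ to $v$ is a positive function $\psi$ of the admissible spins on $E_{uv}$, invariant under the automorphisms fixing $u$ and $v$, and taken up to scaling. In logarithmic coordinates, messages form a finite-dimensional vector space. Summing out one level of the tree gives the smooth recursion
\[
(\mathcal R\psi)(\sigma_{E_{uv}})=\sum e^{-\Phi_u(\sigma)}\prod_{w\sim u,\ w\ne v}\psi(\sigma_{E_{wu}}),
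\]
where the sum is over admissible extensions to $B_R(u)$.

Place incoming messages $\psi$ and $\psi'$ at depth $n$ on the two sides of an edge. The resulting marginal on $E_{uv}$ is proportional to the product of $\mathcal R^n\psi$ and $\mathcal R^n\psi'$, read in opposite directions. It is a mixture of marginals under distant boundary conditions. By (G2), it converges to the strictly positive marginal of $\mu$, uniformly in $\psi$ and $\psi'$. Holding $\psi'$ fixed, we see that the diameter of the range of $\mathcal R^n$ tends to $0$. These ranges are nested, so $\mathcal R^n$ converges uniformly to a fixed point $\psi^*$. Incoming messages $\psi^*$ give the marginals of $\mu$.

Uniform convergence and continuity make $\psi^*$ Lyapunov stable. A fixed point of a smooth map is unstable if its derivative has an eigenvalue outside the closed unit disc. So $J=D\mathcal R(\psi^*)$ has spectral radius at most $1$.

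Now tilt $\mu$ by $\exp(h\sum_{w\in S_n(o)}\sigma_w)$. This multiplies the message from each $w\in S_n(o)$ to its parent by $e^{h\sigma_w}$. The messages arriving at $o$ are obtained by applying $\mathcal R^{n-1}$, and the law of $\sigma_o$ is a fixed smooth function of them. Differentiating at $h=0$ bounds the absolute value of the covariance by $C\|J^{n-1}\|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
Let $\alpha$ be the density. Put $s_v=\sigma_v$ at even distance from $o$, and $s_v=1-\sigma_v$ at odd distance. Since adjacent nodes are never both included, adjacent variables $s_u,s_v$ have correlation $\theta=\alpha/(1-\alpha)$.

The FKG Inequality is preserved by conditioning on one spin. The FKG Theorem \cite{FKG}, applied in finite balls, therefore gives $\Cov(s_o,s_w\mid s_v)\ge0$ in the limit. Since $s_v$ takes only two values,
\[
\Cov(s_o,s_w)\ge\Cov\big(\E[s_o\mid s_v],\E[s_w\mid s_v]\big)
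=\frac{\Cov(s_o,s_v)\,\Cov(s_v,s_w)}{\alpha(1-\alpha)}.
\]
By induction, the correlation at distance $n$ is at least $\theta^n$. The covariance in Lemma~\ref{cov} thus has absolute value at least $\alpha(1-\alpha)|S_n|\theta^n$. It follows that $(\Delta-1)\theta\le1$, which is equivalent to $\alpha\le1/\Delta$.
\end{proof}

\section{Conclusion}\label{conc}

We have shown that higher-order M.r.f.\ in the uniqueness regime and local algorithms have the same limiting laws on the regular tree, and that every interior neighborhood law is attained exactly. Goldberg suggested searching the uniqueness regime for dense independent sets. Our results show that such a search can approach the performance of any local algorithm and cannot exceed the best ones. To pass density $1/\Delta$, it must give up the FKG Inequality.

Several problems remain. Theorem~\ref{t3} identifies the attainable laws in terms of $\cK_r$, but does not give a formula for that set. We have not optimized the radius $8$, and the degrees and constants in our constructions are very large. It would be useful to find simple potentials with the same behavior. Finally, our fields have a unique Gibbs measure, but we do not claim that uniqueness survives when the spins on an arbitrary set of nodes are fixed. This suggests the following question.

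\begin{question}
Can finite-range fields on independent sets that have strong spatial mixing, under arbitrary fixings of spins, attain density of larger order than $1/\Delta$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AW} M. Ab\'ert and B. Weiss, Bernoulli actions are weakly contained in any free action, \emph{Ergodic Theory Dynam. Systems} 33 (2013).
\bibitem{BSz} \'A. Backhausz and B. Szegedy, On large-girth regular graphs and random processes on trees, \emph{Random Structures Algorithms} 53 (2018).
\bibitem{Bennett} C. H. Bennett, Logical reversibility of computation, \emph{IBM J. Res. Develop.} 17 (1973).
\bibitem{vdB} J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, \emph{Comm. Math. Phys.} 152 (1993).
\bibitem{BS99} J. van den Berg and J. E. Steif, On the existence and nonexistence of finitary codings for a class of random fields, \emph{Ann. Probab.} 27 (1999).
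\bibitem{BCCPSV} A. Blanca, P. Caputo, Z. Chen, D. Parisi, D. \v Stefankovi\v c and E. Vigoda, On mixing of Markov chains: coupling, spectral independence, and entropy factorization, \emph{Electron. J. Probab.} 27 (2022); arXiv:2103.07459.
\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph, The automorphism group of a shift of finite type, \emph{Trans. Amer. Math. Soc.} 306 (1988).
\bibitem{CT} N. Chandgotia and A. Thorat, Finitely dependent processes on subshifts, arXiv:2605.02226.
\bibitem{CCCYZ} X. Chen, Z. Chen, Z. Chen, Y. Yin and X. Zhang, Rapid mixing on random regular graphs beyond uniqueness, \emph{FOCS} (2025).
\bibitem{CLV} Z. Chen, K. Liu and E. Vigoda, Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion, \emph{STOC} (2021).
\bibitem{CH} E. Cs\'oka and V. Harangi, The independence ratio of random regular graphs and the limits of factors of iid, arXiv:2612.51040.
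\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971).
\bibitem{GSZ} A. Galanis, D. \v Stefankovi\v c and X. Zhang, Simulated annealing and non-reconstruction for general spin systems on random regular graphs, arXiv:2612.35408.
\bibitem{GS} D. Gamarnik and M. Sudan, Limits of local algorithms over sparse random graphs, \emph{Ann. Probab.} 45 (2017).
\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., de Gruyter, 2011.
\bibitem{Goldberg} D. A. Goldberg, Second-order Markov random fields for independent sets on the infinite Cayley tree, \emph{Ann. Appl. Probab.} 26 (2016), 2626--2660; arXiv:1301.1762.
\bibitem{Hedlund} G. A. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, \emph{Math. Systems Theory} 3 (1969).
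\bibitem{Holley} R. Holley, Free energy in a Markovian model of a lattice spin system, \emph{Comm. Math. Phys.} 23 (1971).
\bibitem{KT} J. Kari and S. Taati, Statistical mechanics of surjective cellular automata, \emph{J. Stat. Phys.} 160 (2015).
\bibitem{Kelly} F. P. Kelly, Stochastic models of computer communication systems, \emph{J. Roy. Statist. Soc. B} 47 (1985).
\bibitem{LW} J. Lauer and N. Wormald, Large independent sets in regular graphs of large girth, \emph{J. Combin. Theory B} 97 (2007).
\bibitem{Lyons} R. Lyons, Factors of IID on trees, \emph{Combin. Probab. Comput.} 26 (2017).
\bibitem{NSZ} D. Nam, A. Sly and L. Zhang, Ising model on trees and factors of IID, \emph{Comm. Math. Phys.} 389 (2022).
\bibitem{OAI} OpenAI, The sharp factor-of-IID threshold for the free Ising model on regular trees, preprint (2026), github.com/openai/math.
\bibitem{OW} D. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Analyse Math.} 48 (1987).
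\bibitem{RV} M. Rahman and B. Vir\'ag, Local algorithms for independent sets are half-optimal, \emph{Ann. Probab.} 45 (2017).
\bibitem{Shriver} C. Shriver, Free energy, Gibbs measures, and Glauber dynamics for nearest-neighbor interactions on trees, arXiv:2011.00653.
\bibitem{SlySun} A. Sly and N. Sun, Counting in two-spin models on $d$-regular graphs, \emph{Ann. Probab.} 42 (2014).
\bibitem{Spinka} Y. Spinka, Finitary codings for spatial mixing Markov random fields, \emph{Ann. Probab.} 48 (2020).
\bibitem{Weitz} D. Weitz, Counting independent sets up to the tree threshold, \emph{STOC} (2006).
\end{thebibliography}

\end{document}
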